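\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\capa}{\mathrm{cap}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{\normalsize\textbf{SLAB THRESHOLDS AND TOPOLOGICAL DIMENSION\\
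OF CRITICAL GAUSSIAN FREE FIELD CLUSTERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We consider level-set percolation for the Gaussian free field on the metric graph of $\Z^d$, $d=3,4,5$, and answer two questions about the way its critical clusters sit in space. First, the critical level for percolation inside a slab of width $L$ is of order $-L^{-(d-2)/2}$. This is the value predicted by Fisher's finite-size scaling law. Second, the scaling limits of the critical clusters, whose Hausdorff dimension is $1+\frac d2$, have \emph{topological dimension one}. In particular they contain no surface and do not separate space. We also show that two limiting clusters meet in a totally disconnected set, and that no three of them have a common point. The proofs use an exact identity for partial explorations of a cluster, which rules out explorations that find mass at a linear rate.
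\end{abstract}

\tableofcontents

\section{Main results}\label{sec:main}

The sign clusters of the Gaussian free field on the metric graph of $\Z^d$, which are also the clusters of the loop soup at intensity $1/2$ \cite{Lup16}, form a critical percolation model. For $d\in\{3,4,5\}$ the \emph{size} of these clusters is well understood. The one-arm probability is known up to constants \cite{DPR25,CD24}, the clusters have a conformally invariant scaling limit \cite{CD26}, and the limiting sets have Hausdorff dimension $1+\frac d2$ \cite{DPR26}, as predicted in \cite{Wer21}. The present article is about their \emph{shape}. Theorem~\ref{the:slab} determines the effect of confining the clusters to a slab. Theorem~\ref{the:top} shows that, topologically, the limiting clusters are curves.

\medskip

Let us fix the notation. Throughout, $d\in\{3,4,5\}$ and
\begin{equation}\label{eq:exponents}
\Delta=\tfrac d2-1,\qquad D=\tfrac d2+1=d-\Delta .
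\end{equation}
The metric graph $\tZ^d\subset\R^d$ is the union of the closed unit segments, or cables, joining neighbors in $\Z^d$. Distances and diameters refer to the sup-norm $|\cdot|$. We write $B(x,r)$ and $\tB(x,r)$ for the intersections of the closed ball of center $x$ and radius $r$ with $\Z^d$ and $\tZ^d$, and omit $x$ when $x=0$. Let $g$ be the Green function of $\Z^d$ with conductances $1/2$. Under $\P$, the field $(\phi_x)_{x\in\Z^d}$ is centered Gaussian with covariance $g$. It is extended to the cables by independent Brownian bridges with variance $2$ per unit length.

A \emph{cluster} is a connected component of $\{\phi\neq0\}$, and a \emph{cluster in $U$} is a connected component of $\{\phi\ne0\}\cap U$. Each is either positive or negative. The set $\{\phi>h\}$ has an unbounded component if and only if $h<0$, see \cite{Lup16}.

\subsection{Percolation in slabs}

For $2\le k\le d-1$ and integers $L\geq1$, let
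\[
\Sl_L^k=\tZ^d\cap\big(\R^k\times[-L,L]^{d-k}\big),\qquad \Sl_L=\Sl_L^{d-1}.
\]
We denote by $h_*(\Sl_L^k)$ the supremum of the levels $h$ at which $\{\phi>h\}\cap\Sl_L^k$ has an unbounded component with positive probability. The field is still the one on the whole of $\tZ^d$; only the paths are constrained.

Finite-size scaling \cite{Fis71,FB72}, see \cite{CGAG80} for the case of percolation, predicts that a slab becomes critical when the bulk correlation length is comparable to its width. Equivalently, the threshold should be shifted by an amount of order $L^{-1/\nu}$, where $\nu$ is the correlation length exponent. For the present model the relevant value is $\nu=1/\Delta$, as predicted in \cite{Wei84} and proved for $d=3$ in \cite{DPR23}. Our first result gives this shift up to constants.

\begin{The}\label{the:slab}
There exist $c_1,C_1\in(0,\infty)$ such that for all $2\le k\le d-1$ and $L\geq1$,
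\begin{equation}\label{eq:shift}
-C_1L^{-\frac{d-2}2}\le h_*(\Sl_L^k)\le-c_1L^{-\frac{d-2}2}.
\end{equation}
Moreover, for all $R\geq L$,
\begin{equation}\label{eq:decay}
\P\big(\tB(L)\text{ is connected to }\tB(R)^{\mathsf c}\text{ in }\{\phi>-c_1L^{-\Delta}\}\cap\Sl_L\big)\le C\exp\big(-c(R/L)^c\big).
\end{equation}
\end{The}

\begin{Rk}
For Bernoulli percolation, the convergence of slab thresholds is the theorem of Grimmett and Marstrand \cite{GM90}; see \cite{AG91} for strict monotonicity and \cite{DKT21} for a rate. For the present model, convergence to $0$ follows from the isomorphism with random interlacements \cite{Lup16,Szn16} and the fact that interlacements percolate in thick slabs \cite{RS13}. The lower bound in \eqref{eq:shift} is a quantitative version of that argument, close in spirit to the local uniqueness estimates of \cite{DPR23}. The main point of Theorem~\ref{the:slab} is the upper bound. It does not follow from estimates for the field killed outside the slab, since a path in the slab may use pieces of loops that leave it.
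\end{Rk}

\subsection{Application: topology of the scaling limit}

We call \emph{scaling limit} a random countable family $(\K_i)_{i\in I}$ of compact subsets of $\R^d$ with positive diameter which has the following property. It can be coupled with copies $\phi^{(n)}$ of $\phi$, for $n$ in an infinite set of integers, so that a.s.\ each $\K_i$ is the Hausdorff limit of $n^{-1}\K_i^{(n)}$, where $\K_i^{(n)}$ is a cluster of $\phi^{(n)}$, and $\K^{(n)}_i\ne\K^{(n)}_j$ for $i\ne j$ and large $n$.

Cai and Ding \cite[Theorem~1.1]{CD26} proved that the rescaled clusters of diameter larger than $\eps$ contained in a given box converge in law. By Skorokhod's representation theorem, the closures of their limiting clusters form a scaling limit in the above sense.

Recall that a compact set has topological dimension at most one if it has open covers of arbitrarily small mesh in which no point belongs to more than two sets. We refer to \cite{HW41} for dimension theory.

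\begin{The}\label{the:top}
For every scaling limit $(\K_i)_{i\in I}$, the following hold a.s.
\begin{enumerate}[(i)]
\item Each $\K_i$ has topological dimension one.
\item For all distinct $i,j,k\in I$, the set $\K_i\cap\K_j$ is totally disconnected and $\K_i\cap\K_j\cap\K_k=\emptyset$.
\end{enumerate}
\end{The}

A countable union of compact sets of dimension one has dimension one, and a set of dimension at most $d-2$ cannot disconnect a domain of $\R^d$; see \cite[Theorem~III.2, and Theorem~IV.4 with its corollaries]{HW41}. This gives the following consequence.

\begin{Cor}\label{cor:sep}
Almost surely, $\bigcup_i\K_i$ contains no topological disk, and $O\setminus\bigcup_i\K_i$ is connected for every connected open set $O\subset\R^d$.
\end{Cor}

\begin{Rk}
\begin{enumerate}[1)]
\item The picture of critical clusters as ramified fractal curves goes back to \cite{GAMK81} and \cite[Chapters~13--14]{Man82}. It cannot be read off from the Hausdorff dimension, which here exceeds $2$, and is at least $d-1$ when $d\le4$. For comparison, Mandelbrot percolation in $\R^3$ contains separating sheets when its parameter is large enough \cite{CCGS91}.
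\item Macroscopic clusters do come within microscopic distance of each other with positive probability \cite{CD25b}. In the limit, a cluster may also touch itself, which can create topology that is absent on the lattice. Controlling these contacts is what Theorem~\ref{the:top} requires beyond the estimates for slabs.
\end{enumerate}
\end{Rk}

The rest of the article proceeds as follows. Section~\ref{sec:prep} collects our tools. The main ones are the identity of Lemma~\ref{lem:sinh}, and an estimate from \cite{DPR26} stating that a cluster of large diameter has large volume and capacity. In Section~\ref{sec:cross} we bound the probability of crossing a slab at level $0$, and in Section~\ref{sec:threshold} we deduce Theorem~\ref{the:slab}. Section~\ref{sec:contacts} deals with contacts between clusters, and Theorem~\ref{the:top} is proved in Section~\ref{sec:top}.

Constants $c,C$ are positive, depend only on $d$ unless indicated, and may vary from line to line. Constants with an index keep their value.

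\section{Some preparation}\label{sec:prep}

\subsection{The field and its clusters}

Let $P_y$ be the law of Brownian motion $X$ on $\tZ^d$ started at $y$, and let $H_S$ be the entrance time in $S$. We call $S\subset\tZ^d$ \emph{admissible} if it is compact with finitely many components; it may be empty. For such $S$ we write $e_S$ for the equilibrium measure, $\capa(S)$ for the capacity, $g_S$ for the Green function killed on $S$, and $\P^S$ for the law of the centered field with covariance $g_S$. We use the standard bounds $g(x,y)\asymp(1+|x-y|)^{2-d}$, $\capa(B(r))\asymp r^{d-2}$, and
\begin{equation}\label{eq:hit}
P_y\big(X\text{ hits }V\text{ before leaving }\tB(z,4r)\big)\geq c\,r^{2-d}\capa(V),\qquad y\in B(z,r),\ V\subset B(z,r).
\end{equation}

The Dirichlet form is $\En(f)=\frac12\int_{\tZ^d}(f')^2$. Let $\chi$ be Lipschitz with compact support, and let $\mu$ be a finitely supported measure. Suppose that on a neighborhood of the support of $\chi$, the function $f$ is continuous and vanishes on $S$, and $f-g_S\mu$ is harmonic off $S$. Integration by parts gives
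\begin{equation}\label{eq:cacc}
\En(\chi f)=\langle\mu,\chi^2f\rangle+\tfrac12\int(\chi')^2f^2 .
\end{equation}
If $f$ has finite energy and vanishes on $S$ and at infinity, then the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CM}
\P^S(\phi+f\in A)\le e^{\En(f)/2}\,\P^S(\phi\in A)^{1/2}.
\end{equation}

We write $y\leftrightarrow y'$ if $y$ and $y'$ are in the same cluster. By Lupu's isomorphism \cite{Lup16}, under $\P^S$ the field $\phi^2/2$ is the occupation field of those loops of a loop soup of intensity $1/2$ that avoid $S$. The clusters of $\phi$ are the clusters of these loops, and given $|\phi|$ their signs are independent and uniform. In particular, for vertices $y,y'$,
\begin{equation}\label{eq:twopoint}
\E^S\big[|\phi_y\phi_{y'}|;\,y\leftrightarrow y'\big]=g_S(y,y'),\qquad \E\big[1+|\phi_y|;\,y\leftrightarrow y'\big]\le Cg(y,y').
\end{equation}
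The \emph{mass} of $U\subset\tZ^d$ is $m(U)=\sum_{y\in U\cap\Z^d}|\phi_y|$. Let $\Sigma_R=\sum_\K m(\K\cap B(R))^2$, where the sum is over all clusters. Then $\Sigma_R$ is the conditional expectation of $(\sum_{y\in B(R)}\phi_y)^2$ given $|\phi|$, so that
\begin{equation}\label{eq:Sigma}
\E[\Sigma_R^2]\le3\Big(\sum_{y,y'\in B(R)}g(y,y')\Big)^2\le CR^{4D}.
\end{equation}

A random admissible set $T$, contained in a deterministic box, is \emph{compatible} if the event $\{T\subset O\}$ is determined by $\phi|_O$ for every open set $O$. We then let $\F_T=\sigma(T,\phi|_T)$. The strong Markov property \cite{Lup16,Szn16} states that under $\P^S(\,\cdot\,|\,\F_T)$ the field is Gaussian, with covariance $g_{S\cup T}$ and mean
\begin{equation}\label{eq:u}
u_T(y)=E_y\big[\phi(X_{H_T});\,H_T<H_S\big].
\end{equation}
All the random sets to which we apply it are obtained from given vertices by exploring clusters in prescribed regions, in one or two steps, and taking the closure. Such sets are compatible.

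\subsection{An identity for partial explorations}

The next lemma is an integrated form of the exploration martingale used in \cite{LW18,DW20,DPR22}.

\begin{Lem}\label{lem:sinh}
Let $S$ be admissible, $x\in\Z^d\setminus S$, and let $\mu\geq0$ be a finitely supported measure on $\Z^d$. Under $\P^S$, let $T\ni x$ be compatible and such that $\phi\geq0$ on $T$ whenever $\phi_x>0$. Set
\[
\mathsf H=\langle\mu,u_T\rangle,\qquad\mathsf Q=\langle\mu,(g_S-g_{S\cup T})\mu\rangle .
\]
Then for all $a>0$,
\begin{equation}\label{eq:sinh}
\E^S\big[\phi_x^+\sinh(a\mathsf H)\,e^{-a^2\mathsf Q/2}\big]=\tfrac a2\,g_S\mu(x),
\end{equation}
and for all $t\geq a^{-2}$,
\begin{equation}\label{eq:drift}
\E^S\big[\phi_x^+;\,\mathsf H\geq a(\mathsf Q\vee t)\big]\le2a\,g_S\mu(x)\,e^{-a^2t/2}.
\end{equation}
Moreover, $\mathsf Q\le\En(f)$ for every $f$ that agrees with $g_S\mu$ on $S\cup T$ and vanishes at infinity.
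\end{Lem}

\begin{proof}
Let $\xi=\langle\mu,\phi\rangle$ and let $\sigma^2$ be its variance. Given $\F_T$, the variable $\xi$ is Gaussian with mean $\mathsf H$ and variance $\sigma^2-\mathsf Q$, and $\phi_x$ is known. With $b=a\,g_S\mu(x)$, the left side of \eqref{eq:sinh} is therefore
\[
e^{-a^2\sigma^2/2}\,\E^S[\phi_x^+\sinh(a\xi)]=\tfrac12\E^S\big[(\phi_x+b)^+-(\phi_x-b)^+\big]=\tfrac b2 .
\]
Here we used Gaussian tilting and then the symmetry of $\phi_x$.

The integrand in \eqref{eq:sinh} is non-negative. Since $\sinh(s)\geq e^s/4$ for $s\geq1$, it is at least $\frac14\phi_x^+e^{a^2t/2}$ on the event in \eqref{eq:drift}, and \eqref{eq:drift} follows. Finally, $\mathsf Q$ is the energy of $(g_S-g_{S\cup T})\mu$. This function is the harmonic extension of $g_S\mu$ off $S\cup T$, so the last claim is the Dirichlet principle.
\end{proof}

\subsection{Thickness}

Let $r\geq1$ be an integer and $M\geq1$. We say that $z\in\Z^d$ is \emph{$(r,M)$-thick} if every cluster in $\tB(z,2r)$ that meets $\tB(z,r)$ and reaches distance $2r$ from $z$ has a vertex set $V$ satisfying
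\[
|V|\wedge m(V)\geq(r/M)^D\qquad\text{and}\qquad\capa(V)\geq(r/M)^{d-2}.
\]

\begin{Lem}\label{lem:thick}
If $r\geq M^2$, then $\P(z\text{ is not }(r,M)\text{-thick})\le Ce^{-cM}$.
\end{Lem}

\begin{proof}
We may assume that $M$ is large. Without the condition on $m(V)$, the bound holds for all $r\geq CM$. This is \cite[Proposition~6.1]{DPR26}, applied with $t=1/2$ and $R=2r$ to both signs; its low-dimension hypothesis holds for $d\in\{3,4,5\}$ by \cite{CD24}.

It remains to compare mass and volume. The conditional variance of $\phi_y$ given all other vertex values is a positive constant. Hence the probability that $|\phi|\le\delta$ at $n$ given vertices is at most $(C\delta)^n$. There are at most $C^n$ connected sets of $n$ vertices containing a given vertex. So for a small constant $\delta$, the probability that some connected $V\subset B(z,2r)$ with $|V|=n$ has $m(V)<\delta n/2$ is at most $Cr^d2^{-n}$. We sum this over $n\geq(r/M)^D\geq r$, and use the volume bound with $cM$ in place of $M$.
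\end{proof}

\subsection{Decoupling}

For a finitely supported signed measure $\mu$, let $\|\mu\|^2=\langle\mu,g\mu\rangle$.

\begin{Lem}\label{lem:dec}
There exists $c_2>0$ with the following property. Let $U_1,\dots,U_n$ be finite unions of cables, where $U_i$ has diameter at most $20s_i$ and $s_i\geq1$. Assume that their mutual distances $\delta_{ij}$ satisfy
\[
\delta_{ij}\geq s_i\vee s_j\quad(i\ne j)\qquad\text{and}\qquad\max_i\sum_{j\ne i}(s_is_j)^\Delta\delta_{ij}^{2-d}\le c_2 .
\]
Then $\|\sum_i\mu_i\|^2\le2\sum_i\|\mu_i\|^2$ for all signed measures $\mu_i$ on $U_i\cap\Z^d$. Furthermore, for all events $A_i\in\sigma(\phi|_{U_i})$,
\begin{equation}\label{eq:dec}
\P\Big(\bigcap_iA_i\Big)\le\prod_i\P(A_i)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $f$ be harmonic in the $s_i/3$-neighborhood $U_i'$ of $U_i$. Take $\chi$ equal to $1$ on $U_i$, supported inside $U_i'$, with slope at most $C/s_i$. By \eqref{eq:cacc},
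\[
|\langle\mu_i,f\rangle|=|\langle\mu_i,\chi f\rangle|\le\|\mu_i\|\,\En(\chi f)^{1/2}\le C\|\mu_i\|\,s_i^\Delta\sup_{U_i'}|f|.
\]
We apply this first to $\mu_j$ and $f=g(y,\cdot)$ for $y\in U_i'$, and then to $\mu_i$ and $f=g\mu_j$. It follows that $|\langle\mu_i,g\mu_j\rangle|\le C(s_is_j)^\Delta\delta_{ij}^{2-d}\|\mu_i\|\|\mu_j\|$, which gives the first claim.

That claim says that the covariance matrix of the vectors $\xi_i=\phi|_{U_i\cap\Z^d}$ is at most twice its block diagonal part. Under this condition, the Gaussian H\"older inequality \cite[Theorem~1]{CDP15} states that $\E[\prod_if_i(\xi_i)]\le\prod_i\E[f_i(\xi_i)^2]^{1/2}$ for all $f_i\geq0$. We take $f_i(\xi_i)=\P(A_i\,|\,\xi_i)$. Since the bridges on different cables are independent given the vertex values, this gives \eqref{eq:dec}.
\end{proof}

\section{Critical crossings of a slab}\label{sec:cross}

The purpose of this section is to prove the following estimate at level $0$.

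\begin{Prop}\label{pro:cross}
For all integers $K\geq C$ and $L\geq K$, with $N=KL$,
\[
\P\big(\text{some cluster in }\Sl_L\cap\tB(4N)\text{ has diameter at least }N\big)\le Ce^{-K^c}.
\]
\end{Prop}

The idea is to explore a cluster inside the slab only. All along the explored set, the full cluster has mass outside the slab. The harmonic function $u_T$ must therefore be large all along this set, and \eqref{eq:drift} makes this very unlikely.

We fix an integer $M$ with $C\le M\le\sqrt K$, to be chosen below, and set
\[
r=ML,\qquad v=(L/M)^D,\qquad\ZZ=\big(r\Z^{d-1}\times\{0\}\big)\cap B(6N).
\]
For $z\in\ZZ$ let $Y_z=\{y\in B(z,4r):|y_d|\geq5L\}$. Let $G_0$ be the event that all points of $L\Z^d\cap B(8N)$ are $(L,M)$-thick. On $G_0$,
\begin{equation}\label{eq:local}
\begin{gathered}
\text{if }p\in\tB(7N)\text{ lies in a cluster of diameter larger than }4L,\\
\text{then the cluster of }p\text{ in }\tB(p,3L)\text{ has mass at least }v.
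\end{gathered}
\end{equation}
Let $G$ be the event that $G_0$ occurs and that $m(\K\cap Y_z)\geq v$ for every $z\in\ZZ$ and every cluster $\K$ of diameter at least $N$ that meets $\tB(z,r)$.

\begin{Lem}\label{lem:G}
$\P(G^{\mathsf c})\le CK^Ce^{-cM}$.
\end{Lem}

Let $U=\Sl_{4L}\cap\tB(5N)$ and let $x$ be a vertex of $U$. If $\phi_x>0$, we let $T$ be the closure of the cluster of $x$ in $U$, and otherwise we let $T=\{x\}$. Consider the $\F_T$-measurable event
\[
E_x=\{\phi_x>0,\ T\text{ has diameter at least }N,\ m(T)\geq v\}.
\]
Let $\ZZ_T$ be the set of $z\in\ZZ$ such that $\tB(z,r)$ meets $T$. These boxes cover $T$. We set $A=\bigcup_{z\in\ZZ_T}B(z,4r)$, and apply Lemma~\ref{lem:sinh} with $S=\emptyset$ and $\mu=e_{B(7N)}$. Then $g\mu=1$ on $\tB(7N)$. The last claim of that lemma and the sweeping identity give
\begin{equation}\label{eq:HQ}
\mathsf Q\le\capa(A),\qquad\mathsf H=\langle e_A,u_T\rangle .
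\end{equation}

\begin{Lem}\label{lem:exit}
There exists $C_2\geq1$ such that, on $E_x$,
\[
\P(G\,|\,\F_T)\le\frac{M^{C_2}L^\Delta\,\mathsf H}{2\,\capa(A)}\qquad\text{and}\qquad\capa(A)\geq cK^{1/2}L^{d-2}.
\]
\end{Lem}

We first show how the two lemmas imply the proposition.

\begin{proof}[Proof of Proposition~\ref{pro:cross}]
By symmetry it is enough to consider positive clusters. Let $\Xi=\sum_{x\in U\cap\Z^d}\phi_x1_{E_x}$. On $G$, a positive cluster in $\Sl_L\cap\tB(4N)$ of diameter at least $N$ is contained in a cluster in $U$ of mass at least $v$, by \eqref{eq:local}. Its existence then implies $\Xi\geq v$, so its probability is at most $\P(G^{\mathsf c})+\E[\Xi]/v$.

Choose $M=\lfloor K^{1/(10C_2)}\rfloor$, $a=M^{-C_2}L^{-\Delta}$ and $t=a^{-2}K^{1/4}$. On $E_x$, Lemma~\ref{lem:exit} and \eqref{eq:HQ} give $\capa(A)\geq\mathsf Q\vee t$ for $K\geq C$. Hence on $E_x$, either $\mathsf H\geq a(\mathsf Q\vee t)$ or $\P(G^{\mathsf c}\,|\,\F_T)\geq1/2$. By \eqref{eq:drift},
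\[
\E[\phi_x;E_x]\le2ae^{-K^{1/4}/2}+2\,\E[\phi_x;E_x\cap G^{\mathsf c}].
\]
We sum over $x$, and note that $\Xi\le\Sigma_{5N}/v$. Using \eqref{eq:Sigma} we obtain
\[
\frac{\E[\Xi]}v\le\frac{CN^dL^{-\Delta}}{v}\,e^{-K^{1/4}/2}+\frac{CN^{2D}}{v^2}\,\P(G^{\mathsf c})^{1/2}.
\]
By \eqref{eq:exponents}, both fractions on the right are at most $CK^C$. Lemma~\ref{lem:G} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
By Lemma~\ref{lem:thick}, $\P(G_0^{\mathsf c})\le CK^de^{-cM}$. Fix $z\in\ZZ$ and let
\[
F=\{y\in B(z,3r):|y_d|\geq8L\}.
\]
Suppose that $G_0$ occurs and that a cluster $\K$ violates the condition defining $G$ at $z$. Then $\K\cap F=\emptyset$ by \eqref{eq:local}. So $\K$ is also a cluster of the loops avoiding $F$, with the same occupation field.

The cluster $\K$ contains points at distances $r$ and $2r$ from $z$. By \eqref{eq:local}, it has mass at least $v$ in each of the sets $V=B(z,r+3L)$ and $V'=\{y'\in B(z,3r):|y'-z|\geq2r-3L\}$. By \eqref{eq:twopoint} and Markov's inequality, the probability that such a cluster exists is at most
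\[
v^{-2}\sum_{y\in V,\,y'\in V'}g_F(y,y').
\]
To go from $y$ to $y'$, the walk must first travel a distance $r/4$ from $y$ while avoiding $F$. Each time it leaves a box of radius $16L$ centered at its current position, it does so through the top or the bottom with probability $1/d$, and it then hits $F$. Hence $g_F(y,y')\le Ce^{-cM}r^{2-d}$. The last display is thus at most $CM^Ce^{-cM}$, and a union bound over $z$ concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Let $\K$ be the cluster of $x$. The pair $(T,\phi|_T)$ is determined by $|\phi|$ and the sign of $\K$. Averaging over the signs of the other clusters, we get on $E_x$
\begin{equation}\label{eq:umass}
u_T(y)=\E\big[|\phi_y|1\{y\in\K\}\,\big|\,\F_T\big]\geq0 .
\end{equation}

Let $w$ be in the support of $e_A$. Then $|w-z|\geq4r$ for all $z\in\ZZ_T$, with equality for some $z=z(w)$. Let $\bar w$ be the reflection of $w$ in the hyperplane $\{y_d=0\}$; note that $A$ is invariant under this reflection. We claim that
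\begin{equation}\label{eq:harnack}
u_T(y)\le M^C\big(u_T(w)+u_T(\bar w)\big)\qquad\text{for all }y\in Y_{z(w)}.
\end{equation}
By symmetry, we may assume that $y_d\geq5L$ and $w_d\geq0$. We move from $w$ vertically up to height $4r$, and then horizontally to the point above $y$. This path has length at most $Cr$ and stays at distance at least $3r$ from $T$. We then descend vertically to $y$. At height $\ell\geq5L$ the distance to $T$ is at least $\ell/5$. Since $u_T$ is non-negative and harmonic off $T$, at most $C\log M$ applications of the Harnack inequality give \eqref{eq:harnack}.

Now let $Z=\sum_we_A(w)\,m(\K\cap Y_{z(w)})$. On $E_x\cap G$ we have $Z\geq v\,\capa(A)$. On the other hand, \eqref{eq:umass}, \eqref{eq:harnack} and \eqref{eq:HQ} give $\E[Z\,|\,\F_T]\le Cr^dM^C\,\mathsf H$. As $r^d/v=M^{d+D}L^\Delta$, Markov's inequality yields the first bound.

For the second one, let $n=\lfloor N/r\rfloor$. Since $T$ is connected and has diameter at least $N$, there are $z_1,\dots,z_n\in\ZZ_T$ with $|z_i-z_j|\geq|i-j|r$. The average of the uniform distributions on the boxes $B(z_i,r)$ has energy at most $Cr^{2-d}n^{-1}\log(2n)$. Hence $\capa(A)\geq cr^{d-2}n^{1/2}\geq cL^{d-2}K^{1/2}$.
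\end{proof}

\section{The slab threshold}\label{sec:threshold}

In this section we prove Theorem~\ref{the:slab}. We call a finite set $\mathcal X\subset\Z^d$ \emph{sparse} if $\sum_{y\in\mathcal X\setminus\{x\}}|x-y|^{2-d}\le c_3$ for all $x\in\mathcal X$. The constant $c_3$ is chosen so small that, for every $N\geq1$, Lemma~\ref{lem:dec} applies to the boxes $\tB(Nx,4N)$, $x\in\mathcal X$, with $s_i=N$. A $*$-path is a sequence in $\Z^d$ with steps of sup-norm at most one. Both bounds in \eqref{eq:shift} use the following lemma, whose proof is the binary tree argument of \cite{Rat15}.

\begin{Lem}\label{lem:renorm}
There exists $\eps_0>0$ such that the following holds. Let $\mathcal B\subset\Z^d$ be a random set with $\P(\mathcal X\subset\mathcal B)\le\eps_0^{|\mathcal X|}$ for all sparse $\mathcal X$. Then for all $n\geq1$,
\[
\P\big(\mathcal B\text{ contains a $*$-path of diameter at least }n\text{ meeting }B(n)\big)\le Ce^{-n^c}.
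\]
In particular, $(\Z^2\times\{0\}^{d-2})\setminus\mathcal B$ a.s.\ has an infinite nearest-neighbor component.
\end{Lem}

\begin{proof}
Let $\ell$ be a large multiple of $3$. For $k\geq1$, say that a $*$-path crosses $x\in\ell^k\Z^d$ at scale $k$ if it meets both $B(x,\ell^k)$ and $B(x,2\ell^k)^{\mathsf c}$. It then visits sites at distances $4\ell^k/3$ and $5\ell^k/3$ from $x$. We declare nearest points of $\ell^{k-1}\Z^d$ to these two sites to be the children of $x$. They are crossed at scale $k-1$ if $k\geq2$, and they lie on the path if $k=1$.

Iterating, we obtain one of at most $(5\ell)^{2d\cdot2^k}$ binary trees, with $2^k$ leaves on the path. Two leaves whose last common ancestor has scale $j$ are at distance at least $\ell^j/4$. So the set of leaves is sparse if $\ell$ is large. With $\eps_0=e^{-1}(5\ell)^{-2d}$, the probability that a $*$-path in $\mathcal B$ crosses $x$ at scale $k$ is at most $\exp(-2^k)$.

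If $5\ell^k\le n<5\ell^{k+1}$, a path as in the statement crosses one of a bounded number of points at scale $k$. This proves the first claim. By the Borel--Cantelli lemma, a.s.\ no $*$-circuit of $\mathcal B$ in the plane surrounds a sufficiently large square around the origin. The second claim follows by planar duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:slab}]
We start with \eqref{eq:decay}, which implies the upper bound in \eqref{eq:shift}. Let $K$ be large, $L\geq K$, $N=KL$ and $h=N^{-\Delta}$. Let $\mathcal B$ be the set of $x\in\Z^{d-1}\times\{0\}$ such that $\{\phi>-h\}\cap\Sl_L\cap\tB(Nx,4N)$ has a component of diameter at least $N$.

The function $f=h\,P_\cdot(H_{\tB(Nx,4N)}<\infty)$ equals $h$ on this box and has energy $h^2\capa(B(4N))\le C$. By \eqref{eq:CM} and Proposition~\ref{pro:cross}, we can fix $K=K(d)$ so that $\P(x\in\mathcal B)\le\eps_0^2$. In view of \eqref{eq:dec}, Lemma~\ref{lem:renorm} applies to $\mathcal B$.

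For $R\geq CN$, a path in $\{\phi>-h\}\cap\Sl_L$ from $\tB(L)$ to $\tB(R)^{\mathsf c}$ yields a $*$-path in $\mathcal B$ that starts in $B(1)$ and has diameter at least $R/(2N)$. This proves \eqref{eq:decay} for $L\geq K$. The case $L<K$ follows from $\Sl_L\subset\Sl_K$, if we take $c_1=K^{-2\Delta}$.

\medskip

We turn to the lower bound, for which we may take $k=2$. Let $h>0$, and let $\mathcal I$ be the random interlacement set on $\tZ^d$ at level $h^2/2$, independent of $\phi$. For a finite set $V$, the interlacement trajectories hitting $V$, taken from their entrance in $V$, form a Poisson process with intensity $\frac{h^2}2\sum_ye_V(y)P_y$. By \cite[Theorem~2.4]{Szn16}, see also \cite{DPR22}, the set $\{\phi\geq-h\}$ stochastically dominates $\mathcal I\cup\{\phi>0\}$. It is thus enough to show that the latter set percolates in $\Sl_L^2$ when $h=CL^{-\Delta}$.

Let $N=\lfloor L/8\rfloor$. For $x\in\Z^2\times\{0\}^{d-2}$, let $V_x$ have maximal capacity among the vertex sets of positive clusters in $\tB(Nx,N)$. By \cite[Theorem~1.1]{DPR26}, for every $\eps>0$ there are $\theta>0$ and $N_0$ such that
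\[
\P\big(\capa(V_x)<\theta N^{d-2}\big)\le\eps\qquad\text{for all }N\geq N_0 .
\]
We say that $x$ is of type 1 if $\capa(V_{x'})<\theta N^{d-2}$ for $x'=x$ or for one of the four neighbors $x'$ of $x$ in the plane. We say that $x$ is of type 2 if it is not of type 1 and, for some such neighbor $x'$, no trajectory joins $V_x$ to $V_{x'}$ inside $\tB(Nx,8N)$. Let $\mathcal B$ be the set of sites of either type.

Condition on $\phi$. Let $\mathcal X_2$ be a sparse set of sites that are not of type 1, and choose a neighbor for each of them. By the first claim of Lemma~\ref{lem:dec}, applied to equilibrium measures, the set $\bigcup_{x\in\mathcal X_2}B(Nx,N)$ has capacity at least $c|\mathcal X_2|N^{d-2}$. By \eqref{eq:hit}, a trajectory entering this set creates the chosen link for the first box it visits with probability at least $c\theta^2$. So the probability that none of the chosen links exists is at most $\exp(-c\theta^2h^2N^{d-2}|\mathcal X_2|)$. Using \eqref{eq:dec} for the sites of type 1, we get for every sparse $\mathcal X$
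\[
\P(\mathcal X\subset\mathcal B)\le\Big(\sqrt{5\eps}+4e^{-c\theta^2h^2N^{d-2}}\Big)^{|\mathcal X|}.
\]
We choose $\eps$ small and then $h=CL^{-\Delta}$ with $C$ large, so that Lemma~\ref{lem:renorm} applies. It gives an infinite path of sites outside $\mathcal B$, and hence an unbounded component of $(\mathcal I\cup\{\phi>0\})\cap\Sl_L^2$.

For the finitely many values of $L$ with $N<N_0$, we only need $h_*(\Sl_1^2)>-\infty$. This follows from \eqref{eq:dec} and Lemma~\ref{lem:renorm}, applied to $\mathcal B=\{x:\min_{\tB(x,1)}\phi\le-h\}$ with $h$ large.
\end{proof}

\section{Contacts between clusters}\label{sec:contacts}

In this section $K$ and $r\geq K$ are integers, and $R=Kr$. An \emph{arm} is a cluster in $\tB(9R)$, of either sign, that meets $\tB(2R)$ and reaches distance $9R$ from the origin. Two distinct arms may be part of the same cluster of $\tZ^d$, so the results below also cover contacts of a cluster with itself. Limits, and the words ``with high probability'', refer to $K\to\infty$, uniformly in $r\geq K$.

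\begin{Prop}\label{pro:contacts}
With high probability, the following two properties hold.
\begin{enumerate}[(i)]
\item No box $\tB(p,r)$ with $|p|\le R/2$ meets three arms.
\item There are no two paths in $\tB(R/2)$, contained in distinct arms, that have diameter at least $R/10$ and are at Hausdorff distance at most $r/2$.
\end{enumerate}
\end{Prop}

To prove this, we reveal some of the arms and regard them as obstacles for the others. We need two lemmas. Let $\ZZ=r\Z^d\cap B(R)$, and say that an arm \emph{visits} $z\in\ZZ$ if it meets $\tB(z,2r)$.

\begin{Lem}\label{lem:beurling}
There exists $\kappa>0$ such that, with high probability, for all $z\in\ZZ$, all arms $\K$ visiting $z$ and all $y\in B(z,4r)$,
\begin{equation}\label{eq:beurling}
P_y\big(X\text{ leaves }\tB(z,R)\text{ before hitting }\K\big)\le K^{-\kappa}.
\end{equation}
\end{Lem}

The arms to be revealed are chosen at random. Let $\mathcal G$ contain each vertex of $B(9R)$ with probability $R^{-D}$, independently of each other and of $\phi$. Let $S$ be the closure of the union of the clusters in $\tB(9R)$ that meet $\mathcal G$, and let $\F=\sigma(\mathcal G,S,\phi|_S)$. The field need not vanish where $S$ touches the boundary of $\tB(9R)$. The second lemma allows us to ignore this.

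\begin{Lem}\label{lem:transfer}
Let $A$ be an event for the field on $\tB(8R)\setminus S$, chosen in an $\F$-measurable way. If $\P^S(A)\le\eps$ a.s., then $\P(\phi\in A)\le C/t+e^{Ct^2}\eps^{1/2}$ for all $t\geq1$.
\end{Lem}

\subsection{Proof of Proposition~\ref{pro:contacts}}

Let $M=(\log K)^2$ and $v=(r/M)^D$. For $\lambda\geq1$, let $G_\lambda$ be the event that
\begin{itemize}
\item all $z\in\ZZ$ are $(r,M)$-thick and $(2r,M)$-thick, and the conclusion of Lemma~\ref{lem:beurling} holds;
\item all $w\in R\Z^d$ with $|w|=6R$ are $(R,\lambda)$-thick;
\item at most $\lambda R^{2D}$ pairs $y,y'\in B(9R)$ satisfy $y\leftrightarrow y'$.
\end{itemize}
By Lemmas~\ref{lem:thick} and~\ref{lem:beurling} and by \eqref{eq:twopoint}, $\P(G_\lambda^{\mathsf c})\le C/\lambda+o(1)$. It is therefore enough to fix $\lambda$ and to work on $G_\lambda$.

On $G_\lambda$ there are at most $C(\lambda)$ arms, and each has between $c(\lambda)R^D$ and $C(\lambda)R^D$ vertices. So given $\phi$, for any family of arms, the probability that $\mathcal G$ meets exactly the arms of this family is at least $c(\lambda)$. We then say that this family is \emph{revealed}. Together with Lemma~\ref{lem:transfer}, this gives the following principle for events $E\in\sigma(\phi)$.
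\begin{equation}\label{eq:principle}
\parbox{0.86\textwidth}{Let $A$ be as in Lemma~\ref{lem:transfer}, with $\eps\to0$. Suppose that on $E\cap G_\lambda$ there is a family of arms such that $A$ occurs whenever this family is revealed. Then $\P(E\cap G_\lambda)\to0$.}
\end{equation}

We introduce the sets
\[
\ZZ_S=\big\{z\in\ZZ:\capa(S\cap B(z,4r))\geq(r/M)^{d-2}\big\},\qquad Y=\bigcup_{z\in\ZZ_S}B(z,4r)\setminus S .
\]
On $G_\lambda$, every site visited by a revealed arm belongs to $\ZZ_S$. A walk started in $B(z,4r)$, $z\in\ZZ_S$, leaves $B(z,16r)$ after an expected time at most $Cr^2$. By \eqref{eq:hit}, it hits $S$ before doing so with probability at least $cM^{2-d}$. The strong Markov property then gives
\begin{equation}\label{eq:time}
\sup g_S1_Y\le CM^{d-2}r^2 .
\end{equation}

Let $F=\{y'\in\Z^d:4R\le|y'|\le8R\}$. For a set $V\subset B(2R)$, we define
\[
\Theta(V)=\sum_\K m(\K\cap V)\,m(\K\cap F),
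\]
where the sum is over the clusters in $\tB(8R)\setminus S$. By \eqref{eq:twopoint},
\begin{equation}\label{eq:Thetaup}
\E^S[\Theta(V)]\le\sum_{y\in V,\,y'\in F}g_S(y,y').
\end{equation}
On $G_\lambda$, an arm visiting $z$ contains a cluster in $\tB(z,4r)$ of mass at least $v$. That cluster is connected inside $\tB(8R)$ to a mass at least $(R/\lambda)^D$ in $F$. The boxes $B(z,4r)$ have bounded overlap. Hence, if an arm that is not revealed visits $n$ sites $z$ with $B(z,4r)\setminus S\subset V$, then
\begin{equation}\label{eq:Thetalow}
\Theta(V)\geq c(\lambda)\,n\,M^{-D}r^DR^D .
\end{equation}

\medskip\noindent\emph{Step 1: two arms.}
Let $E_2$ be the event that more than $K^{\Delta+\kappa/2}$ sites of $\ZZ$ are visited by at least two arms. We show that $\P(E_2\cap G_\lambda)\to0$. (The exponent $\Delta$ agrees with the two-arm estimates at the lattice scale in \cite{CD25a,CD25b}.)

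On $E_2\cap G_\lambda$, some pair of arms has $c(\lambda)K^{\Delta+\kappa/2}$ visited sites in common. If only the first of the two is revealed, then \eqref{eq:Thetalow} gives $\Theta(Y)\geq K^{\Delta+\kappa/4}r^DR^D$ for large $K$. On the other hand, by \eqref{eq:time} and \eqref{eq:Thetaup},
\[
\E^S[\Theta(Y)]\le CM^{d-2}r^2R^d=CM^{d-2}K^\Delta r^DR^D .
\]
The claim follows from Markov's inequality and \eqref{eq:principle}.

\medskip\noindent\emph{Step 2: proof of (i).}
Let $\ZZ'$ be the set of sites $z\in\ZZ$ that are visited by two revealed arms and for which \eqref{eq:beurling} holds for all $y\in B(z,4r)$, with $S$ in place of $\K$. If there are more than $K^{\Delta+\kappa/2}$ such sites, we set $\ZZ'=\emptyset$ instead. The set $Y'=\bigcup_{z\in\ZZ'}B(z,4r)\setminus S$ is $\F$-measurable.

For $y\in Y'$ and $y'\in F$ we have $g_S(y,y')\le CK^{-\kappa}R^{2-d}$. So by \eqref{eq:Thetaup},
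\[
\E^S[\Theta(Y')]\le CK^{\Delta-\kappa/2}r^dR^2=CK^{-\kappa/2}r^DR^D .
\]
Suppose that (i) fails and that $G_\lambda\setminus E_2$ occurs. Then some $z\in\ZZ$ is visited by three arms. If the family consisting of two of them is revealed, then $z\in\ZZ'$, and the third arm gives $\Theta(Y')\geq c(\lambda)M^{-D}r^DR^D$. We conclude by Markov's inequality, \eqref{eq:principle} and Step~1.

\medskip\noindent\emph{Step 3: proof of (ii).}
Let $W=\bigcup_{z\in\ZZ_S}\tB(z,2r)$. For a cluster $T_0$ in $W\setminus S$, let $n$ be the number of sites $z\in\ZZ_S$ such that $\tB(z,2r)$ meets $T_0$. Let $T\supset T_0$ be the closure of the union, over these $n$ sites, of the clusters in $\tB(z,4r)\setminus S$ that meet $T_0\cap\tB(z,2r)$. Let $A$ be the event that some $T_0$ satisfies
\begin{equation}\label{eq:A}
m(T_0)\geq v,\qquad n\geq K/20,\qquad m(T)\geq9^{-d}nv .
\end{equation}

Suppose that $G_\lambda$ occurs, that $\gamma,\gamma'$ are paths violating (ii), and that only the arm of $\gamma'$ is revealed. Every point of $\gamma$ is within distance $r/2$ of some $z\in\ZZ$, and $\gamma'$ meets $\tB(z,r)$. All these sites therefore belong to $\ZZ_S$, and there are at least $K/20$ of them. So $\gamma$ is contained in a cluster $T_0$ in $W\setminus S$ with $n\geq K/20$. The first bound in \eqref{eq:A} follows from $(r,M)$-thickness at one of these sites. The third follows from $(2r,M)$-thickness, since each vertex lies in at most $9^d$ of the boxes $B(z,4r)$. Hence $A$ occurs, and by \eqref{eq:principle} it remains to bound $\P^S(A)$.

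Let $x$ be a vertex of $W\setminus S$. If $\phi_x>0$, we let $T_0$ be the cluster of $x$ in $W\setminus S$ and define $T$ as above. Otherwise we let $T=\{x\}$. We apply Lemma~\ref{lem:sinh} with $\mu=1_Y$. On $\{\phi_x>0\}$, the function $u_T$ is non-negative and equals $\phi$ on $T$, so $\mathsf H\geq m(T)$.

To bound $\mathsf Q$, take $\chi$ equal to $1$ on the $n$ boxes $\tB(z,4r)$, supported within distance $r$ of them, with slope at most $1/r$. By \eqref{eq:cacc} and \eqref{eq:time},
\[
\mathsf Q\le\En(\chi\,g_S1_Y)\le nq,\qquad\text{where }q=CM^{2(d-2)}r^{d+2}.
\]
Set $a=9^{-d}v/q$ and $t=qK/20$. Then \eqref{eq:A} implies $\mathsf H\geq anq\geq a(\mathsf Q\vee t)$. Since $2D=d+2$, we also have $a^2t\geq cKM^{-C}$. Using the symmetry between the two signs, the bound $m(T_0)\geq v$, \eqref{eq:drift} and \eqref{eq:time}, we find
\[
\P^S(A)\le\frac2v\sum_x\E^S\big[\phi_x^+;\,\mathsf H\geq a(\mathsf Q\vee t)\big]\le CK^d\exp\big(-cKM^{-C}\big).
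\]
This tends to $0$, which completes the proof.\qed

\subsection{Proofs of Lemmas~\ref{lem:beurling} and~\ref{lem:transfer}}

\begin{proof}[Proof of Lemma~\ref{lem:beurling}]
Let $\ell$ be a large integer, $s_j=\ell^jr$, and let $J$ be maximal with $32s_J\le R$. Fix $z\in\ZZ$. We call $j\in\{1,\dots,J\}$ good if all $w\in z+s_j\Z^d$ with $|w-z|=6s_j$ are $(s_j,M_0)$-thick. This event only depends on the field in the annulus $\{4s_j\le|y-z|\le8s_j\}$. We fix $\ell=\ell(d)$ so that Lemma~\ref{lem:dec} applies to these annuli.

By Lemma~\ref{lem:thick} and \eqref{eq:dec}, the probability that fewer than $J/2$ indices are good is at most $2^J(Ce^{-cM_0})^{J/4}$. We fix $M_0=M_0(d)$ so that this is at most $K^{-d-1}$ for large $K$. With high probability, every $z\in\ZZ$ then has at least $J/2$ good indices.

Let $j$ be good for $z$. An arm visiting $z$ meets one of the boxes $\tB(w,s_j)$, so its vertices in $B(z,8s_j)$ have capacity at least $cs_j^{d-2}$. By \eqref{eq:hit}, a walk at distance $8s_j$ from $z$ hits the arm before leaving $\tB(z,32s_j)$ with probability at least $c$. Since $J\geq c\log K$, the strong Markov property gives \eqref{eq:beurling}.
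\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Given $\F$, the field off $S$ is the sum of a field with law $\P^S$ and of the function $u_S$ from \eqref{eq:u}. Let $u=u_S1_{S^{\mathsf c}}$. The field vanishes at all boundary points of $S$ in $\tB(9R-1)$. In this box, $u$ is therefore continuous, zero on $S$ and harmonic off $S$, so that $|u|$ is subharmonic. By the mean value inequality,
\[
u^*:=\sup_{\tB(17R/2)}|u|\le CR^{-d}\sum_{y\in B(9R)}|u_S(y)| .
\]
As in \eqref{eq:umass}, averaging over signs gives $u_S(y)=\E[\phi_y1\{y\leftrightarrow\mathcal G\}\,|\,\F]$. By \eqref{eq:twopoint},
\[
\E|u_S(y)|\le CR^{-D}\sum_{x\in B(9R)}g(x,y)\le CR^{-\Delta}.
\]
Hence $\P(u^*>tR^{-\Delta})\le C/t$.

Take $\chi$ equal to $1$ on $\tB(8R)$, supported in $\tB(17R/2)$, with slope at most $2/R$. If $u^*\le tR^{-\Delta}$, then $\En(\chi u)\le Ct^2$ by \eqref{eq:cacc}. In that case, \eqref{eq:CM} gives
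\[
\P(\phi\in A\,|\,\F)=\P^S(\phi+\chi u\in A)\le e^{Ct^2}\eps^{1/2}.\qedhere
\]
\end{proof}

\section{Topology of the scaling limit}\label{sec:top}

We now combine Propositions~\ref{pro:cross} and~\ref{pro:contacts}. The plan is to cut a cluster along a grid of hyperplanes, after bending the grid around the places where the cluster touches itself. For $p\in\R^d$, an \emph{$\ell$-arm at $p$} is a cluster in $\tB(p,\ell)$ that reaches distance $\ell$ from $p$.

\begin{proof}[Proof of Theorem~\ref{the:top}]
Fix $b\geq1$ and $\delta,\eps\in(0,\frac1{10})$, and let $\Lambda=[-3bn,3bn]^d$. We use integer scales
\[
r\ll s\ll R,\qquad L=10R,\qquad 3L=N_0\ll N_1\ll\dots\ll N_d=N,
\]
whose ratios do not depend on $n$, with $\delta n/2\le N\le\delta n$. Let $\mathcal W_k=\{x\in\R^d:x_k\in N\Z\}$ and $\mathcal W=\mathcal W_1\cup\dots\cup\mathcal W_d$. Let $E_n$ be the event that $\phi^{(n)}$ has the following properties.
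\begin{enumerate}[(a)]
\item For $1\le k\le d$, no cluster contains a path in $\Lambda$ of diameter at least $N_k$ that stays within distance $3N_{k-1}$ of $\mathcal W_k$.
\item There is no $p\in\Lambda$ such that two distinct $L$-arms at $p$ contain paths in $\tB(p,R/4)$ of diameter at least $R/10$ at Hausdorff distance at most $2s$.
\item There is no $p\in\Lambda$ such that three $s$-arms at $p$ meet $\tB(p,6r)$.
\end{enumerate}

We choose the ratios in the order $N_d/N_{d-1},\dots,N_1/N_0,\,R/s,\,s/r$. Property (a) for a given $k$ follows from Proposition~\ref{pro:cross}, applied to $C(bn/N_k)^d$ translates. Property (b) follows from Proposition~\ref{pro:contacts}(ii) with scales $4s$ and $R$, applied to $C(bn/R)^d$ translates. Property (c) follows from Proposition~\ref{pro:contacts}(i) with scales $6r$ and $s/10$, applied to $C(bn/s)^d$ translates. Here we use that paths in distinct clusters in a box are also in distinct clusters in any smaller box containing them. At each stage, the number of translates depends only on $b$, $\delta$ and the ratios already chosen. We can therefore arrange that $\P(E_n)\geq1-\eps$ for all large $n$.

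The next three steps are deterministic, and take place on $E_n$.

\medskip\noindent\emph{Step 1: no long path follows the grid.}
We claim that no cluster contains a path in $\Lambda$ of diameter at least $N_k$ within distance $N_0$ of $\mathcal W_1\cup\dots\cup\mathcal W_k$. For $k=1$ this follows from (a). For $k\geq2$, such a path would have a point at distance more than $3N_{k-1}$ from $\mathcal W_k$, again by (a). A subpath of diameter $N_{k-1}$ through this point then stays within distance $N_0$ of $\mathcal W_1\cup\dots\cup\mathcal W_{k-1}$, and the claim follows by induction. For $k=d$ we obtain:
\begin{equation}\label{eq:grid}
\text{no cluster contains a path in $\Lambda$ of diameter at least $N$ within distance $3L$ of $\mathcal W$.}
\end{equation}

\medskip\noindent\emph{Step 2: contacts form small islands.}
Call $z\in r\Z^d\cap\Lambda$ \emph{double} if two $L$-arms at $z$ meet $\tB(z,2r)$. Let $O\subset\R^d$ be the union of the open cubes of radius $2r$ centered at the double sites. We claim that
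\begin{equation}\label{eq:islands}
\text{every component of $O$ has diameter at most $L$.}
\end{equation}
Otherwise there are double sites $z_0,\dots,z_m$, with steps of size at most $4r$, such that $z_m$ is the first one at distance at least $R/5$ from $z_0$. Choose $p_i,p_i'\in\tB(z_i,2r)$ in distinct $L$-arms at $z_i$.

The four points $p_i,p_i',p_{i+1},p_{i+1}'$ belong to $\tB(z_i,6r)$ and lie on $s$-arms at $z_i$. By (c), at most two such arms are involved. The box $\tB(z_i,s)$ is contained in both $\tB(z_i,L)$ and $\tB(z_{i+1},L)$. Hence $p_i$ and $p_i'$ lie on different $s$-arms, and so do $p_{i+1}$ and $p_{i+1}'$. After relabeling successively, $p_i$ is connected to $p_{i+1}$, and $p_i'$ to $p_{i+1}'$, inside $\tB(z_i,s)$.

Concatenating, we get two paths in $\tB(z_0,R/4)$ of diameter at least $R/10$, at Hausdorff distance at most $2s$, in distinct $L$-arms at $z_0$. This contradicts (b) and proves \eqref{eq:islands}.

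\medskip\noindent\emph{Step 3: a cover of order two.}
Let $O'$ be the union of the components of $O$ that meet $\mathcal W$, and let
\[
\Gamma=(\mathcal W\setminus O)\cup\partial O' .
\]
The set $\Gamma$ is closed and disjoint from $O$. By \eqref{eq:islands}, it lies within distance $L$ of $\mathcal W$. A component of $\R^d\setminus\Gamma$ is either contained in $O'$ or disjoint from $\mathcal W$, so its diameter is at most $N$.

Let $\K\subset[-bn,bn]^d$ be a cluster, and let $\widehat\K$ be its closed $r/2$-neighborhood in $\R^d$. We claim that all components of $\widehat\K\cap\Gamma$ have diameter at most $2N$. If not, there are points $x_0,\dots,x_m\in\widehat\K\cap\Gamma$, with steps of size at most $r/2$, such that $|x_0-x_m|>2N$. In particular $\K$ has diameter larger than $2L$.

Choose $p_i\in\K$ with $|p_i-x_i|\le r$, and $z_i\in r\Z^d$ with $|z_i-x_i|\le r/2$. Since $x_i\notin O$, the site $z_i$ is not double. The points $p_i$ and $p_{i+1}$ belong to $\tB(z_i,2r)$ and lie on $L$-arms at $z_i$, so they are connected in $\K\cap\tB(z_i,L)$. Concatenating these connections contradicts \eqref{eq:grid}, and the claim follows.

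In a compact metric space, components and quasi-components coincide. Hence $\widehat\K\cap\Gamma$ can be covered by finitely many disjoint open sets of diameter at most $3N$. Together with the components of $\R^d\setminus\Gamma$, they form an open cover of $\widehat\K$ with mesh at most $3N$, in which no point belongs to more than two sets.

\medskip\noindent\emph{Step 4: passing to the limit.}
With probability at least $1-\eps$, the event $E_n$ occurs for infinitely many $n$. Assume that it does, and consider members of the scaling limit that are contained in $(-b,b)^d$ and have diameter larger than $\delta$. Recall that $r/n$ is bounded away from $0$. For $n$ large and such that $E_n$ occurs, we have the following.
\begin{itemize}
\item The set $n\K_i$ is contained in the $r/2$-neighborhood of $\K_i^{(n)}$. By Step~3, $\K_i$ has an open cover of mesh at most $3\delta$ in which no point belongs to more than two sets.
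\item For $i\ne j$ and $p\in\K_i\cap\K_j$, a site of $r\Z^d$ nearest to $np$ is double. So $n(\K_i\cap\K_j)\subset O$, and by \eqref{eq:islands} the components of $\K_i\cap\K_j$ have diameter at most $\delta$.
\item For distinct $i,j,k$, a point of $\K_i\cap\K_j\cap\K_k$ would contradict (c).
\end{itemize}
Since $\eps$ is arbitrary, these three conclusions hold a.s. We now let $\delta\to0$ and $b\to\infty$ along sequences. This proves (ii), and shows that each $\K_i$ has dimension at most one. Finally, $\K_i$ is a Hausdorff limit of connected sets and has positive diameter. It is thus a non-degenerate continuum, and its dimension is at least one.
\end{proof}

\end{document}
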